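\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\bbH}{\mathbb H}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Loop}{\mathsf{Loop}}

\title{An explicit region of exponential decay in the loop $O(n)$ model beyond the Ising critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that loop lengths in the loop $O(n)$ model on the hexagonal lattice have exponential tails when $1<n\le2$ and $x\le\sqrt{(n+17)/54}$. This follows from an explicit criterion that applies to every $n>1$. The estimate is uniform over all finite subgraphs of the lattice.

The proof views the model as an Ising model in a random environment of loops of weight $n-1$. For $x>1/\sqrt3$, the Ising fermionic observable is amplified at the vertices and absorbed by the environment. An exact identity, obtained by differentiating the observable in its spin, allows us to compare the two effects using loops of all sizes.
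\end{abstract}

\section{Introduction}

The loop $O(n)$ model~\cite{DMNS} is a random family of disjoint cycles on the hexagonal lattice $\bbH$. It has a loop weight $n>0$ and an edge weight $x>0$. For $n=1$ it is a representation of the Ising model. For general $n$ no monotonicity in $x$ is known, which makes its phase diagram hard to establish.

Let $G$ be a finite subgraph of $\bbH$, not necessarily connected or simply connected. A \emph{loop} is a simple cycle, and a \emph{loop configuration} on $G$ is a family $\omega$ of vertex-disjoint loops of $G$. If $\omega$ has $\ell(\omega)$ loops, of total length $|\omega|$, set
\[
\Loop_{G,n,x}(\omega)=\frac{x^{|\omega|}n^{\ell(\omega)}}{Z_n(G)},
\qquad Z_n(G)=\sum_\omega x^{|\omega|}n^{\ell(\omega)}.
\]
Fix a vertex $0$, and let $\mathsf R$ be the maximal length of a loop that surrounds or visits it. In this paper, \emph{exponential decay} at $(n,x)$ means that, for some $c>0$,
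\begin{equation}\label{eq:decay}
\Loop_{G,n,x}(\mathsf R\ge k)\le e^{-ck}
\qquad\text{for all $k\ge1$ and all finite $G\subset\bbH$.}
\end{equation}

For $n\le2$, Nienhuis~\cite{Nie} predicted a transition at $x_c(n)=(2+\sqrt{2-n})^{-1/2}$, with exponentially small loops below this value and macroscopic loops from it on. Glazman and Manolescu~\cite{GM} proved exponential decay in simply connected domains for $n>1$ and $x<1/\sqrt3+\varepsilon(n)$. Their $\varepsilon(n)$ comes from an enhancement argument, and behaves like $7.6\cdot10^{-5}(n-1)^2$ as $n\searrow1$. We prove the following.

\begin{thm}\label{thm:main}
Exponential decay~\eqref{eq:decay} holds whenever $n>1$ and
\[
x\le\sqrt{\frac{\min\{n,2\}+17}{54}}.
\]
In particular, for $1<n\le2$ one may take $\varepsilon(n)=(n-1)/64$.
\end{thm}

Behind this statement is a criterion involving the density of Ising loops. Put
\[
\rho(x)=\lim_{G\nearrow\bbH}\Loop_{G,1,x}(0\text{ lies on a loop}),
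\qquad p(x)=\frac{\rho(x)}{3-\rho(x)}.
\]
A formula for $\rho$ is given in~\eqref{eq:rho}.

\begin{thm}\label{thm:general}
Let $1/\sqrt3<x<1/\sqrt2$. Exponential decay~\eqref{eq:decay} holds under either of the following conditions:
\begin{itemize}
\item[(a)] $x^2\le2/5$ and $n-1>144\,p(x)\,(3x^2-1)$;
\item[(b)] $n-1>36\,p(x)\,x^4/(1-2x^2)$.
\end{itemize}
\end{thm}

We will see that $p(x)\to1/11$ as $x\searrow1/\sqrt3$. Hence the boundary of region (a) leaves the Ising critical point with $11/24$ of the slope of $x_c(n)$. We will also see that $p\le1/4$, so (b) covers every $x\in(1/\sqrt3,1/\sqrt2)$ as soon as $n>1+9x^4/(1-2x^2)$. The theorems do not reach $x_c(n)$ for any $n\in(1,2]$. At $n=2$, for instance, Theorem~\ref{thm:main} gives $x\le0.593$, whereas $x_c(2)\approx0.707$.

To our knowledge, the bound of~\cite{GM} is the best in the literature for $1<n\le2$; see the recent account in~\cite{GHZ}. Exponential decay is also known for $n>0$ and $x$ up to slightly beyond $(2+\sqrt2)^{-1/2}$~\cite{Tag}, and, in suitable domains, for all $x$ when $n$ is sufficiently large~\cite{DPSS}.

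On the other side of the diagram, loops are macroscopic at $x=x_c(n)$ for $n\in[1,2]$~\cite{DGPS}. Thus the order $n-1$ of the gain in Theorem~\ref{thm:main} is optimal. Large loops are also known to occur near $n=x=1$~\cite{CGHP}, and for $n\in[1,2]$ and $x\in[1/\sqrt2,1]$~\cite{GL,GHZ}.

The proof has three steps. The first concerns the Ising model on an arbitrary subgraph. We use Smirnov's observable~\cite{Smi,DS}, which was considered away from criticality in~\cite{EGGL}, and prove two quadratic identities for it. One is a balance of $\ell^2$-norms. It is a form of the norm computation for the Kac--Ward operator due to Kager, Lis and Meester~\cite{KLM} and Lis~\cite{Lis1,Lis2}, and by itself it is useful only for $x\le1/\sqrt3$. The other identity appears to be new. It evaluates, in total, the contribution of configurations in which the path ends next to a loop.

The second step uses the decomposition $n=1+(n-1)$ of Chayes and Machta~\cite{CM}, as in~\cite{GM}. The loops of weight $n-1$ absorb part of the observable, and the new identity bounds this loss from below. This yields a uniform $\ell^2$ bound on average. In the third step we deduce exponential decay from that bound, by an iteration in the spirit of Simon and Lieb~\cite{Sim,Lie}. Positive association of the loop $O(n)$ model is not used.

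\section{The Ising fermion}

Throughout, $0<x<1$, and $d$ is the graph distance in $\bbH$. Paths are self-avoiding, and $|\gamma|$ is the number of \emph{vertices} of a path or loop $\gamma$. We write $G\setminus U$ for the graph obtained by deleting the vertices of $U$ and the edges incident to them. For a path or loop $\gamma$, set
\[
w_G(\gamma)=\ind_{\{\gamma\subset G\}}\,x^{|\gamma|}\,\frac{Z_n(G\setminus\gamma)}{Z_n(G)},
\qquad
g_G(u,v)=\sum_{\text{paths }\gamma:\,u\to v}w_G(\gamma).
\]
If $\gamma\subset G$ is cut into two vertex-disjoint paths $\gamma_1,\gamma_2$, then
\begin{equation}\label{eq:chain}
w_G(\gamma)=w_G(\gamma_1)\,w_{G\setminus\gamma_1}(\gamma_2).
\end{equation}
The same quantities for $n=1$ are denoted by $w^1$ and $g^1$. Let $\langle\cdot\rangle_S$ be the Ising expectation on a finite subgraph $S$, with free boundary conditions and coupling $\tanh^{-1}x$. The high-temperature expansion gives $g^1_S(u,v)\le x\langle\sigma_u\sigma_v\rangle_S\le1$.

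A \emph{leg} of $S$ is a pair $(v,e)$, where $v$ is a vertex of $S$ and $e$ is an edge of $\bbH$ at $v$ that is not in $S$. The leg is \emph{outer} if the interior of $e$ lies in the unbounded face of $S$. We then call $v$ an \emph{outer vertex}. An outer leg remains outer in every subgraph that contains its vertex.

Fix an outer leg $a=(u,e_0)$ of $S$, called the source. For $v\in S$ and each of the three edges $e$ of $\bbH$ at $v$, define
\[
O_\theta(v,e)=\sum_\gamma \exp\big(i\theta\,T(\gamma,e)\big)\,w^1_S(\gamma).
\]
The sum is over paths from $u$ to $v$, regarded as entering $u$ along $e_0$, that do not enter $v$ along $e$. The integer $T(\gamma,e)$ is the number of left turns minus the number of right turns made when one enters along $e_0$, follows $\gamma$ and leaves along $e$. Note that $O_\theta(a)=0$. The incoming values are
\[
I_\theta(v,e)=
\begin{cases}
O_\theta(v',e)&\text{if $e=vv'$ is an edge of $S$,}\\
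1&\text{if }(v,e)=a,\\
0&\text{for all other legs.}
\end{cases}
\]
We regard $I_\theta(v)$ and $O_\theta(v)$ as vectors of $\mathbb C^3$, with scalar product antilinear in the first variable. The edges at $v$ are indexed by $j\in\mathbb Z/3\mathbb Z$ so that entering by $j$ and leaving by $j+1$ is a left turn. The graph is shown as a superscript when needed. An observable is zero if its graph does not contain $u$, or does not contain the vertex where it is evaluated.

For a loop $\xi\subset S$ that visits $v$ without using $e$, let
\[
J_{\theta,\xi}(v,e)=
\begin{cases}
O^{S\setminus\xi}_\theta(v',e)&\text{if $e=vv'$ is an edge of $S$,}\\
1&\text{if }(v,e)=a,\\
0&\text{for all other legs.}
\end{cases}
\]
With sums over such loops, set
\begin{equation}\label{eq:L}
L_\theta(v,e)=\sum_\xi w^1_S(\xi)\,J_{\theta,\xi}(v,e),
\qquad \pi(v,e)=\sum_\xi w^1_S(\xi).
\end{equation}

We drop the index $\theta$ when $\theta=\pi/6$. Let $\Pi$ be the orthogonal projection of $\mathbb C^3$ on the line spanned by $(e^{2\pi ij/3})_j$, and put
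\[
I^\parallel=\Pi I,\qquad I^\perp=I-\Pi I,\qquad Y=(2-3\Pi)I.
\]

\begin{prop}\label{prop:identities}
For every finite $S\subset\bbH$ and every outer leg $a$ of $S$,
\begin{align}
\sum_{v\in S}\Big(|I^\parallel(v)|^2-(3x^2-1)|I^\perp(v)|^2\Big)
+\sum_{\text{legs }(v,e)}|O(v,e)|^2&=1,\label{eq:energy}\\
\sum_{v\in S}\Big(|I^\perp(v)|^2-2|I^\parallel(v)|^2\Big)
&=6\sum_{v\in S}\langle Y(v),L(v)\rangle.\label{eq:winding}
\end{align}
\end{prop}

\begin{proof}
Define the Hermitian matrix $C_\theta$ by $(C_\theta y)_j=e^{i\theta}y_{j-1}+e^{-i\theta}y_{j+1}$. We start with the usual grouping of configurations around a vertex $v$.

Each coordinate of $I_\theta(v)$ is a sum over pairs consisting of a path heading towards $v$ and a loop configuration disjoint from it; at the source the path is empty. Let $A_\theta(v)$ be the contribution of the pairs that do not visit $v$. Extending the path by $v$ gives $O_\theta=xC_\theta A_\theta$. The pairs in which $v$ lies on a loop contribute $L_\theta(v)$.

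In each remaining pair, the path has already passed through $v$. It entered by some edge $k$, left by $k\pm1$, and now returns by $k\mp1$. Closing its final portion into a loop gives a pair counted in the $k$-th coordinate of $L_\theta(v)$. For each choice of sign this is a bijection, and it preserves the number of occupied vertices. As $a$ is outer, the edge $k$ lies outside the new loop. A left turn at $v$ therefore leads clockwise around the loop. In that direction the loop has total turning $-6$, of which $-1$ occurs at $v$. So the final portion of the path adds $1-5=-4$ to $T$. In the other direction it adds $4$. We conclude that
\begin{equation}\label{eq:local}
O_\theta=xC_\theta A_\theta,\qquad I_\theta=A_\theta+(1+C_{4\theta})L_\theta.
\end{equation}

The vectors $(e^{-2\pi ijk/3})_j$, for $k=0,1,2$, are eigenvectors of $C_\theta$, with eigenvalues $2\cos(\theta+2\pi k/3)$. The last one spans the range of $\Pi$. At $\theta=\pi/6$ the relevant eigenvalues are:
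\[
\begin{array}{c|ccc}
&k=0&k=1&k=2\\ \hline
C_\theta&\sqrt3&-\sqrt3&0\\
\partial_\theta C_\theta&-1&-1&2\\
1+C_{4\theta}&0&0&3\\
\partial_\theta(C_{4\theta})&-4\sqrt3&4\sqrt3&0
\end{array}
\]
Writing $C=C_{\pi/6}$, we find
\begin{equation}\label{eq:KW}
I=A+3\Pi L,\qquad O=xCI,\qquad |O|^2=3x^2|I^\perp|^2.
\end{equation}
In $\sum_v(|I(v)|^2-|O(v)|^2)$ the terms belonging to edges of $S$ cancel, and what remains is $1-\sum_{\text{legs}}|O|^2$. This is~\eqref{eq:energy}.

Now differentiate~\eqref{eq:local} in $\theta$ at $\pi/6$, denoting derivatives by dots. Since $C\Pi=0$, the table gives
\begin{equation}\label{eq:derivative}
\dot O-xC\dot I
=x\big[(3\Pi-1)A+12(1-\Pi)L\big]
=x\big[(3\Pi-1)I+6(2-3\Pi)L\big].
\end{equation}
On the other hand,
\[
\sum_v\langle I,\dot O-xC\dot I\rangle
=\sum_v\big(\langle I,\dot O\rangle-\langle O,\dot I\rangle\big)=0.
\]
Indeed, the terms from the two ends of an edge of $S$ cancel. At the source, $\dot I=\dot O=0$, and at the other legs, $I=\dot I=0$. Inserting~\eqref{eq:derivative} proves~\eqref{eq:winding}.
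\end{proof}

The same cancellation bounds the two-point function between outer vertices.

\begin{lem}\label{lem:green}
Let $r\ge1$ be an integer. Let $S,S'$ be finite subgraphs that coincide in the ball of radius $2r$ around $u$. Let $a=(u,e_0)$ be an outer leg of both, and let $b$ be an outer leg of $S'$ at a vertex $z$ with $d(u,z)>2r$. Denote by $I,O$ the observables of $S$ with source $a$, and by $I',O'$ those of $S'$ with source $b$. Then
\[
g^1_{S'}(u,z)\le\frac1r
\Big(\sum_{r\le d(u,v)\le2r}|I(v)|^2\Big)^{1/2}
\Big(\sum_v|I'(v)|^2\Big)^{1/2}.
\]
\end{lem}

\begin{proof}
Join the midpoints of the two legs by a fixed simple arc in the unbounded face of $S'$, otherwise avoiding their half-edges. This arc closes every path from $b$ to $a$ into a simple curve, whose total turning angle is $\pm2\pi$. Hence $T$ is the same modulo $12$ for all these paths, and $|O'(a)|=g^1_{S'}(u,z)$.

By~\eqref{eq:KW}, $\langle I(v),O'(v)\rangle-\langle O(v),I'(v)\rangle=0$ at every common vertex. Fix $r\le k<2r$ and sum over $v\in S$ with $d(u,v)\le k$. Only the leg $a$ and the edges leaving this ball contribute, so
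\[
|O'(a)|\le
\sum_{\substack{e=vv'\in S\\ d(u,v)=k,\ d(u,v')=k+1}}
\big(|I(v,e)|\,|I'(v',e)|+|I(v',e)|\,|I'(v,e)|\big).
\]
Sum over the $r$ values of $k$ and apply the Cauchy--Schwarz inequality.
\end{proof}

We also need to control the probabilities $\pi(v,e)$ uniformly in $S$.

\begin{lem}\label{lem:pi}
The limit $\rho(x)$ exists and is non-decreasing in $x$. If $x\le1/\sqrt2$, then $p(x)\le1/4$ and, for every $S$ and $v\in S$,
\[
\sum_{e\ni v}\pi(v,e)\,|Y(v,e)|^2\le4p(x)\,|I(v)|^2.
\]
\end{lem}

\begin{proof}
Let $v_j$ be the neighbours of $v$. Set $\beta_j=x^2\langle\sigma_{v_{j-1}}\sigma_{v_{j+1}}\rangle_{S\setminus v}$ if both edges $vv_{j\pm1}$ are in $S$, and $\beta_j=0$ otherwise. By the high-temperature expansion,
\[
\pi(v,vv_j)=\frac{\beta_j}{1+\beta_0+\beta_1+\beta_2}.
\]
By Griffiths' inequalities~\cite[Chapter~3]{FV}, each $\beta_j$ is non-decreasing in $S$ and in $x$. As $S\nearrow\bbH$, the three therefore increase to limits, which by symmetry have a common value $\beta\le x^2$. It follows that
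\[
\rho=\frac{3\beta}{1+3\beta},\qquad p=\frac{\beta}{1+2\beta},
\]
and this proves the assertions about $\rho$ and $p$.

It remains to show that $\sum_j\beta_j|Y_j|^2\le4p\,(1+\sum_j\beta_j)|I|^2$. For a fixed vector $I$, both sides are affine in $(\beta_j)\in[0,\beta]^3$, so it suffices to check the corners of this cube. The matrix $(2-3\Pi)^2=4-3\Pi$ has norm $4$ and diagonal entries $3$. Thus $|Y|^2\le4|I|^2$ and $|Y_j|^2\le3|I|^2$. The first bound settles the corners with at least two non-zero coordinates. The second settles those with one, because $3(1+2\beta)\le4(1+\beta)$ when $\beta\le1/2$. The remaining corner is trivial.
\end{proof}

\begin{lem}\label{lem:numerics}
We have $p(x)\to1/11$ as $x\searrow1/\sqrt3$, and $p(x)<1/8$ for $x^2\le19/54$.
\end{lem}

\begin{proof}
Let $\Delta=6-2\cos\phi-2\cos\psi-2\cos(\phi+\psi)$, and let $\mathrm{Av}$ denote the average over $(\phi,\psi)\in[0,2\pi]^2$. Put $t=x^{-2}$. The exact solution of the honeycomb Ising model~\cite{Hou} states that $\log Z_1$ per vertex converges, along large boxes, to
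\[
f(x)=\tfrac14\,\mathrm{Av}\log\big(1+3x^4-x^2(1-x^2)(6-\Delta)\big)
=\tfrac14\,\mathrm{Av}\log\frac{(3-t)^2+(t-1)\Delta}{t^2}.
\]
By the previous proof, the expected fraction of vertices of a large box that lie on loops tends to $\rho$. Hence $f(x)=\int_0^x\rho(y)\,dy/y$. As $\rho$ is monotone and $f$ is smooth for $1<t<3$, we have $\rho=xf'(x)$ in this range. Differentiating,
\begin{equation}\label{eq:rho}
\rho(x)=\frac{t-2}{2(t-1)}+\frac{t(3-t)(t+1)}{2(t-1)^2}\,\mathrm{Av}\frac1{\mu+\Delta},
\qquad\mu=\frac{(3-t)^2}{t-1}.
\end{equation}

With $\alpha=(\phi+\psi)/2$, we have $\Delta=4+4\sin^2\alpha-4\cos\alpha\cos(\phi-\alpha)$. Averaging first over $\phi$ gives
\begin{align*}
\mathrm{Av}\frac1{\mu+\Delta}
&=\frac1\pi\int_0^\pi\frac{d\alpha}{\sqrt{(\mu+4+4\sin^2\alpha)^2-16\cos^2\alpha}}\\
&\le\frac1\pi\int_0^\pi\frac{d\alpha}{\sqrt{8\mu+48\sin^2\alpha}}
=\frac1{\mathrm{AGM}(\sqrt{8\mu+48},\sqrt{8\mu})},
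\end{align*}
by Gauss' formula for the arithmetic--geometric mean. This is $O(\mu^{-1/4})$. So $\rho\to1/4$ as $t\nearrow3$, which is the first claim.

For $t=54/19$ we have $\mu=9/665$. Rounding down at each step,
\begin{align*}
\mathrm{AGM}(\sqrt{8\mu+48},\sqrt{8\mu})
&\ge\mathrm{AGM}(6.936,\,0.329)\ge\mathrm{AGM}(3.632,\,1.510)\\
&\ge\mathrm{AGM}(2.571,\,2.341)>2.45.
\end{align*}
Therefore
\[
\rho\big(\sqrt{19/54}\big)<\frac8{35}+\frac{5913}{23275}\cdot\frac1{2.45}<0.3323<\frac13.
\]
The second claim follows by monotonicity.
\end{proof}

\section{Blue loops absorb the fermion}

Fix $n>1$ and a finite graph $G\subset\bbH$. Following~\cite{CM,GM}, sample $\omega$ from $\Loop_{G,n,x}$ and, independently for each loop, declare it red with probability $1/n$ and blue otherwise. Write $\P_G$ and $\E_G$ for the resulting law and expectation. Let $\omega_b$ be the set of blue loops, and from now on let
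\[
S=G\setminus\omega_b.
\]
Summing over the red loops gives
\[
\P_G(\omega_b)=(n-1)^{\ell(\omega_b)}x^{|\omega_b|}\,\frac{Z_1(G\setminus\omega_b)}{Z_n(G)}.
\]
Two consequences are immediate. First, expanding $Z_n(G\setminus\gamma)$ in the same way yields $w_G(\gamma)=\E_G[w^1_S(\gamma)]$, and so
\begin{equation}\label{eq:average}
g_G(u,v)=\E_G[g^1_S(u,v)]\le1.
\end{equation}
Second, removing a given loop $\xi$ from $\omega_b$ shows that, for any function $\varphi$,
\begin{equation}\label{eq:insert}
\E_G\big[\ind_{\{\xi\in\omega_b\}}\varphi(S)\big]
=(n-1)\,\E_G\big[w^1_S(\xi)\,\varphi(S\setminus\xi)\big].
\end{equation}

\begin{prop}\label{prop:L2}
Let $n>1$ and $x<1/\sqrt2$. Suppose that, for some $\lambda>0$,
\begin{equation}\label{eq:condition}
\frac{36\,\lambda^2p(x)}{n-1}<\min\{\lambda+1-3x^2,\ 1-2\lambda\}.
\end{equation}
Then there is $K<\infty$ such that, for every finite $G$ and every outer leg $a$ of $G$ taken as the source,
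\begin{equation}\label{eq:L2}
\E_G\Big[\sum_{v\in S}|I^S(v)|^2\Big]\le K.
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be the vertex of $a$, and write $m=3x^2-1$. All observables vanish when $u\notin S$. The average of~\eqref{eq:energy} is thus
\begin{equation}\label{eq:avenergy}
\E_G\sum_{v\in S}\big(|I^\parallel|^2-m|I^\perp|^2\big)
+\E_G\sum_{\text{legs of }S}|O|^2+\P_G(u\notin S)=1.
\end{equation}
Let $e=vv'$ be an edge of $G$. If $v$ lies on a blue loop and $v'\in S$, then $(v',e)$ is a leg of $S$. By~\eqref{eq:insert}, its mean contribution to the second term is
\[
\sum_{\xi\ni v,\ e\notin\xi}\E_G\big[\ind_{\{\xi\in\omega_b\}}|O^S(v',e)|^2\big]
=(n-1)\,\E_G\sum_{\xi\ni v,\ e\notin\xi}w^1_S(\xi)\,|J_\xi(v,e)|^2.
\]
For $(v,e)=a$, the expression on the right equals $\P_G(u\notin S)$, again by~\eqref{eq:insert}. For the other legs of $G$ it vanishes. Hence~\eqref{eq:avenergy} implies
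\begin{equation}\label{eq:absorb}
\E_G\sum_{v\in S}\Big(|I^\parallel|^2-m|I^\perp|^2
+(n-1)\sum_{e\ni v}\ \sum_{\xi\ni v,\ e\notin\xi}w^1_S(\xi)|J_\xi(v,e)|^2\Big)\le1.
\end{equation}

Completing a square, we have at every $(v,e)$
\[
(n-1)|J_\xi|^2\ge6\lambda\,\mathrm{Re}\big(\overline Y J_\xi\big)-\frac{9\lambda^2}{n-1}|Y|^2.
\]
Let $\eta$ be the left-hand side of~\eqref{eq:condition}. By~\eqref{eq:L} and Lemma~\ref{lem:pi}, the last term in the bracket of~\eqref{eq:absorb} is at least
\[
6\lambda\,\mathrm{Re}\langle Y(v),L(v)\rangle-\eta\,|I(v)|^2.
\]
Summing over $v$ and using~\eqref{eq:winding}, we obtain
\[
\E_G\sum_{v\in S}\Big((\lambda-m-\eta)|I^\perp|^2+(1-2\lambda-\eta)|I^\parallel|^2\Big)\le1.
\]
Both coefficients are positive by assumption.
\end{proof}

\section{From square-summability to exponential decay}

This section is devoted to the following implication.

\begin{prop}\label{prop:bootstrap}
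Let $n>1$ and $x<1$. If~\eqref{eq:L2} holds uniformly in $G$ and $a$, then so does~\eqref{eq:decay}.
\end{prop}

The theorems follow from it by a choice of $\lambda$.

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
It suffices to verify~\eqref{eq:condition}. Write $m=3x^2-1$.

In case (a) of Theorem~\ref{thm:general}, take $\lambda=2m$. Since $0<m\le1/5$, the minimum in~\eqref{eq:condition} equals $m$, and the condition reads $n-1>144\,p\,m$. In case (b), take $\lambda=x^2$. Both terms of the minimum then equal $1-2x^2$.

We turn to Theorem~\ref{thm:main}. If $m\le0$, any sufficiently small $\lambda$ works. Otherwise $0<18m\le\min\{n-1,1\}$. Lemma~\ref{lem:numerics} gives $144\,p\,m<18m\le n-1$, so (a) applies. The last assertion of the theorem follows from the concavity of the square root and the inequality $\sqrt{19/54}-1/\sqrt3>1/64$.
\end{proof}

For the rest of the section assume~\eqref{eq:L2}. Positive constants $c_i,C_i$ depend only on $n$, $x$ and $K$. Lemma~\ref{lem:green} with $S'=S$, together with~\eqref{eq:average} and the Cauchy--Schwarz inequality, gives
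\begin{equation}\label{eq:apriori}
g_G(u,z)\le\frac{C_1}{d(u,z)}
\qquad\text{for distinct outer vertices $u,z$ of any $G$.}
\end{equation}
This bound is borderline: its sum over a circle around $u$ is bounded, but need not be small. We will gain a small factor by choosing the radius according to $G$ and $u$.

To apply~\eqref{eq:apriori} in the bulk, we expose vertices by exploring loops. For a set of vertices $U$, let $G[U]$ be the random graph obtained from $G$ by deleting $U$ and all loops of $\omega$ that meet $U$. Given these loops and their colours, the other coloured loops have law $\P_{G[U]}$. For $\gamma\subset G$, the weight $w_G(\gamma)$ is $x^{|\gamma|}$ times the probability that $\omega$ avoids $\gamma$. Therefore
\begin{equation}\label{eq:explore}
w_G(\gamma)=\E_G\big[w_{G[U]}(\gamma)\big]
\qquad\text{for every path or loop $\gamma$ disjoint from $U$.}
\end{equation}

Let $u$ be an outer vertex of $G$, and let $r\ge4$. Choose two cycles $\Gamma'$ and $\Gamma$ of $\bbH$, of length at most $C_2r$, such that $\Gamma'$ strictly surrounds the ball of radius $2r$ around $u$, the cycle $\Gamma$ surrounds $\Gamma'$, and $d(\Gamma,\Gamma')\ge r$. Boundaries of suitable hexagonal patches of faces will do.

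The unbounded face of $G$ has points on both sides of $\Gamma$, so it contains the interior of an edge of $\Gamma$. List the vertices of $\Gamma$ in cyclic order as $z_1,\dots,z_N=z_0$, so that this edge is $z_0z_1$. Put
\[
U_i=\{z_1,\dots,z_{i-1}\},\qquad G_i=G[U_i].
\]
By following $\Gamma$ from the edge $z_0z_1$, we see that $(z_i,z_{i-1}z_i)$ is an outer leg of every subgraph of $G\setminus U_i$ containing $z_i$. Define $z'_j$ and $U'_j$ in the same way for $\Gamma'$.

\begin{lem}\label{lem:crossing}
The number $D$ of loops of $\omega$ meeting both $\Gamma$ and $\Gamma'$ satisfies $\E_G[D]\le C_3$.
\end{lem}

\begin{lem}\label{lem:scale}
There is $r_0<\infty$ such that, for every $G$ and every outer vertex $u$ of $G$, some $r\in[4,r_0]$ satisfies
\[
\sum_{i=1}^N\E_G\big[g_{G_i}(u,z_i)\big]\le\frac14.
\]
\end{lem}

The first lemma serves to prove the second. We postpone both proofs and derive the proposition.

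\begin{proof}[Proof of Proposition~\ref{prop:bootstrap}]
Let $s(k)\le1$ be the supremum of $g_G(u,v)$ over all $G$, all outer vertices $u$ of $G$, and \emph{all} $v$ with $d(u,v)\ge k$. Fix an integer $r_1$ such that, for $r\le r_0$, every vertex on or inside $\Gamma$ is at distance less than $r_1$ from $u$.

Let $d(u,v)\ge k\ge r_1$, and take $r$ from Lemma~\ref{lem:scale}. A path from $u$ to $v$ meets $\Gamma$. Let $i$ be the smallest index such that it contains $z_i$, and apply~\eqref{eq:explore} with $U=U_i$. Cut the path just after $z_i$ into $\gamma_1$ and $\gamma_2$. Given $\gamma_1$, there are at most two choices for the first vertex of $\gamma_2$, and each is outer in $G_i\setminus\gamma_1$. By~\eqref{eq:chain},
\[
g_G(u,v)\le2s(k-r_1)\sum_i\E_G[g_{G_i}(u,z_i)]\le\tfrac12s(k-r_1).
\]
Thus $s$ decays exponentially, and
\[
X:=\sup_G\ \sup_{u\text{ outer}}\ \sum_vg_G(u,v)<\infty.
\]

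Next we pass from distance to length. Cut a path starting at an outer vertex $u$ at $k$ of its edges. Each piece starts at an outer vertex of the graph left by deleting the previous pieces. Repeated use of~\eqref{eq:chain} gives
\[
\sum_{\gamma\text{ from }u}\binom{|\gamma|-1}{k}w_G(\gamma)\le X(2X)^k.
\]
Multiplying by $(4X)^{-k}$ and summing over $k$, we get
\begin{equation}\label{eq:length}
\sum_{\gamma\text{ from }u}\Big(1+\frac1{4X}\Big)^{|\gamma|-1}w_G(\gamma)\le2X.
\end{equation}

Finally, fix a geodesic ray $0=y_0,y_1,\dots$ in $\bbH$. A loop $\xi$ that surrounds or visits $0$ meets this ray. If $j$ is the largest index with $y_j\in\xi$, then $|\xi|\ge c_1j$. The probability that $\xi\in\omega$ is $n\,w_G(\xi)$. Apply~\eqref{eq:explore} with $U=\{y_i:i>j\}$. The vertex $y_j$ is outer in $G[U]$ whenever it is present, and removing an edge of $\xi$ at $y_j$ turns $\xi$ into a path from $y_j$ of the same weight. By~\eqref{eq:length},
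\[
\Loop_{G,n,x}(\mathsf R\ge k)
\le C_4\sum_{j\ge0}e^{-c_2\max\{k,\,c_1j\}}\le C_5e^{-c_3k}.
\]

To remove the prefactor, choose $k_0$ for which this bound is at most $1/2$. On $\{\mathsf R<k_0\}$, erasing the loops that surround or visit $0$ is a bounded-to-one operation, and it changes weights by bounded factors. The probability that there is no such loop is therefore bounded away from zero. This gives~\eqref{eq:decay} with a smaller constant $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:crossing}]
Group the loops meeting both cycles according to the smallest $i$ and the smallest $j$ for which they contain $z_i$ and $z'_j$. With $G_{ij}=G[U_i\cup U'_j]$, identity~\eqref{eq:explore} gives
\[
\E_G[D]\le n\sum_{i,j}\E_G\sum_{\xi\ni z_i,z'_j}w_{G_{ij}}(\xi).
\]
If they are present, $z_i$ and $z'_j$ are outer in $G_{ij}$. Split $\xi$ into a path $\gamma_1$ from $z_i$ to $z'_j$ and the remaining path $\gamma_2$. The latter joins a neighbour of $z_i$ to a neighbour of $z'_j$, and these neighbours are outer in $G_{ij}\setminus\gamma_1$. By~\eqref{eq:chain} and~\eqref{eq:apriori}, the sum over $\xi$ is at most $9C_1^2/(r(r-2))$. There are at most $C_2^2r^2$ pairs $(i,j)$.
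\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:scale}]
Take an outer leg at $u$ as the source, and set
\[
\delta_r=\E_G\sum_{r\le d(u,v)\le2r}|I^S(v)|^2.
\]
Fix an integer $M\ge1$. Let $D_i\le D$ be the number of loops that meet both $U_i$ and $\Gamma'$. By~\eqref{eq:apriori}, Lemma~\ref{lem:crossing} and Markov's inequality,
\begin{equation}\label{eq:many}
\E_G\big[g_{G_i}(u,z_i)\ind_{\{D_i>M\}}\big]\le\frac{C_1C_3}{rM}.
\end{equation}

Let $B_i$ be the event that all $D_i$ of these loops are blue. Given $\omega$, it has probability $q^{D_i}$, where $q=1-1/n$. The graph $G_i$ does not depend on the colours. Moreover, given the coloured loops meeting $U_i$, the graph $S_i=G_i\setminus\omega_b$ is distributed as $S$ under $\P_{G_i}$. Using~\eqref{eq:average} in $G_i$, we obtain
\[
\E_G\big[g_{G_i}(u,z_i)\ind_{\{D_i\le M\}}\big]
\le q^{-M}\E_G\big[g_{G_i}(u,z_i)\ind_{B_i}\big]
=q^{-M}\E_G\big[g^1_{S_i}(u,z_i)\ind_{B_i}\big].
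\]

One obtains $S_i$ from $S$ by deleting $U_i$ and the red loops meeting it. On $B_i$, these all lie outside $\Gamma'$, so $S$ and $S_i$ coincide in the ball of radius $2r$ around $u$. When $u,z_i\in S_i$, Lemma~\ref{lem:green} therefore applies to the pair $(S,S_i)$, with $b=(z_i,z_{i-1}z_i)$; otherwise $g^1_{S_i}(u,z_i)=0$. By the Cauchy--Schwarz inequality, and by~\eqref{eq:L2} applied conditionally in $G_i$ with source $b$,
\begin{equation}\label{eq:few}
\E_G\big[g_{G_i}(u,z_i)\ind_{\{D_i\le M\}}\big]\le\frac{q^{-M}\sqrt{K\delta_r}}r.
\end{equation}

Adding~\eqref{eq:many} and~\eqref{eq:few} and summing over $i$ yields
\[
\sum_i\E_G[g_{G_i}(u,z_i)]\le\frac{C_1C_2C_3}M+C_2\,q^{-M}\sqrt{K\delta_r}.
\]
Choose $M$ so that the first term is at most $1/8$. The annuli corresponding to $r=4,4^2,\dots,4^h$ are disjoint, so by~\eqref{eq:L2} one of these radii has $\delta_r\le K/h$. For $h$ large, independently of $G$ and $u$, the second term is then at most $1/8$. Take $r_0=4^h$.
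\end{proof}

\section{Open questions}

The statement one would like to prove is exponential decay for all $n\in(1,2]$ and $x<x_c(n)$. We have not obtained it. By Proposition~\ref{prop:bootstrap}, it would follow from a positive answer to the next question.

\begin{question}
Does~\eqref{eq:L2} hold for all $n\in(1,2]$ and $x<x_c(n)$?
\end{question}

There are two visible losses in the proof of Proposition~\ref{prop:L2}. Lemma~\ref{lem:pi} compares $S$ with the full lattice, and so ignores the blue loops already present. It also counts every loop through $v$ that avoids $e$, although $J_\xi(v,e)$ vanishes when $e$ lies inside $\xi$. Reducing either loss would improve the constants. We do not expect this alone to reach $x_c(n)$, since the argument uses only the Ising value $\theta=\pi/6$ and the first derivative at that value, whereas $x_c(n)$ is associated with the value given by $n=-2\cos4\theta$.

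\begin{question}
Is there an analogue of Proposition~\ref{prop:identities} for the observable of the loop $O(n)$ model at $n=-2\cos4\theta$, whose bulk term has a definite sign for $x<x_c(n)$?
\end{question}

\end{document}
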